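\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{A Hamming sandwich made by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard disproved a conjecture of Babai by finding, for each $m \geq 3$, a primitive association scheme of degree $m^8$ and rank $28$ whose automorphism group is imprimitive and has order $8m!^8$. His proof depends on a computer check of coherence.

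We give a short proof of the whole theorem with no computer calculation. The scheme comes from splitting one relation of an orbital scheme in two. The difference of the two new adjacency matrices factorizes, and coherence can be read off from the factors.
\end{abstract}

\maketitle

\section{Introduction}

An association scheme has the numerical regularity of a group action, but there need not be a group responsible for it. When there is none, one would like some other explanation of the regularity. This note supplies one for a family of schemes whose existence has so far rested on a machine calculation.

\subsection{Definitions}

An \emph{association scheme} on a finite set $V$ is a partition $\X$ of $V^2$ into nonempty symmetric relations, one of them the diagonal, such that the real span of their adjacency matrices is closed under multiplication. The last condition is called \emph{coherence}. It is the matrix form \cite{BM} of the usual axiom: for $R, S \in \X$, the number of $w$ with $(u,w) \in R$ and $(w,v) \in S$ depends only on the relation containing $(u,v)$.

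We call $|V|$ the \emph{degree} and $|\X|$ the \emph{rank}. The scheme is \emph{primitive} if all its relations other than the diagonal are connected graphs on $V$. Its \emph{automorphisms} are the permutations of $V$ that map every relation to itself, and they form the group $\Aut(\X)$. For a permutation group $\Gamma$, the \emph{minimal degree} $\mu(\Gamma)$ is the smallest size of the support of a nonidentity element, and the \emph{thickness} $\theta(\Gamma)$ is the greatest $t$ for which $\Alt(t)$ is a section (a quotient of a subgroup) of $\Gamma$.

\subsection{Babai's conjecture and Eberhard's theorem}

Cameron \cite{cameron} used the classification of finite simple groups to list the primitive permutation groups of more than quasipolynomial order. Babai \cite[Conjecture~12.1]{babai} proposed a combinatorial counterpart, according to which a primitive scheme with that many automorphisms should be the orbital scheme of one of Cameron's groups. Its automorphism group would then be primitive. Sun and Wilmes \cite{SW} confirmed this for schemes of degree $n$ with more than $\exp(n^{1/3}(\log n)^C)$ automorphisms, and a recent preprint \cite{DGMN} does so for strongly regular graphs. In general, however, the conjecture fails \cite[Theorem~1.6]{E}.

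\begin{theorem}[Eberhard]
\label{thm:main}
Let $m \geq 3$ and $n = m^8$. Some primitive association scheme $\X$ of degree $n$ and rank $28$ has an imprimitive automorphism group, with
\[
    |\Aut(\X)| = 8m!^8 \geq \exp(n^{1/8}),
\]
\[
    \mu(\Aut(\X)) = 2m^7 = 2n^{7/8}, \qquad \theta(\Aut(\X)) = m = n^{1/8}.
\]
\end{theorem}

The example is a \emph{Hamming sandwich}: it refines a Hamming scheme and is refined by a tensor power of the trivial scheme (see also \cite{EM}). The proof in \cite{E} reduces its coherence to a system of counting conditions on triples of subsets of an $8$-element set. There are $2^{24}$ such triples, and the conditions are verified by computer. The rank and automorphism group of the underlying partition of subsets are also taken from the computation.

\subsection{Outline}

We keep Eberhard's example and replace the verification. The observation behind our proof is that the orbit which he splits consists of all the transversals of four disjoint pairs, and that it is split by parity. The difference of the two halves is therefore a product of four factors, one for each pair. In Section~\ref{sec:split} we deduce coherence from this, for any number of pairs, without finding a single intersection number of the split scheme. In Section~\ref{sec:eight} we specialize to four pairs and obtain the remaining assertions.

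The passage from partitions of a power set to schemes is from \cite{E}, and our treatment of primitivity and of the wreath product follows \cite[Lemma~2.4]{E}, although no result of that paper is assumed. The eigenspaces we use are the standard ones from the theory of the Hamming scheme \cite{delsarte}, and the parity of a transversal is familiar from the gadgets of Cai, F\"urer, and Immerman \cite{CFI}. Beyond elementary algebra, we quote only the automorphism group of the Hamming graph, which is also used in \cite{E}.

\section{Splitting the transversals}
\label{sec:split}

Let $\Omega$ be a finite set, let $m \geq 2$, and put $V = [m]^\Omega$, where $[m] = \{1, \dots, m\}$. For $u, v \in V$ and a family $\alpha$ of subsets of $\Omega$, write
\[
    \delta(u,v) = \{i \in \Omega : u_i \neq v_i\}, \qquad
    R_\alpha = \{(u,v) \in V^2 : \delta(u,v) \in \alpha\},
\]
and let $A_\alpha$ be the adjacency matrix of $R_\alpha$. A partition $\fS$ of the power set $2^\Omega$ gives a partition $[m]^{\fS} = \{R_\alpha : \alpha \in \fS\}$ of $V^2$ into $|\fS|$ nonempty symmetric relations.

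Suppose $\Omega$ is partitioned into $k \geq 1$ pairs $\{x_1, y_1\}, \dots, \{x_k, y_k\}$. A \emph{transversal} is a subset of $\Omega$ containing exactly one point of each pair. Let $\tau$ be the set of transversals, and divide it into $\tau_+$ and $\tau_-$ according as the number of points $y_j$ used is even or odd.

\begin{proposition}
\label{prop:split}
Suppose $G \leq \Sym(\Omega)$ permutes the pairs and is transitive on $\tau$. Let $\fS$ be the partition of $2^\Omega$ into $G$-orbits, with the orbit $\tau$ replaced by the two cells $\tau_+$ and $\tau_-$. Then $[m]^{\fS}$ is an association scheme.
\end{proposition}

\begin{proof}
The cell $\{\emptyset\}$ gives the diagonal, so only coherence is in question. Identify $\R^V$ with $\bigotimes_{i \in \Omega} \R^m$. Let $B_i$ act as $J - I$ on the $i$th factor and as $I$ on the others, where $J$ is the all-ones matrix. The $B_i$ commute, and
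\[
    A_\alpha = \sum_{a \in \alpha} \prod_{i \in a} B_i .
\]
Since $B_i^2 = (m-2)B_i + (m-1)I$, the products $\prod_{i \in a} B_i$ for $a \subseteq \Omega$ form a basis of a commutative algebra $\cB$. Permuting coordinates gives an action of $G$ on $\cB$ by algebra automorphisms, with $g(B_i) = B_{g(i)}$, and the fixed subalgebra $\cB^G$ is spanned by the $A_\alpha$ with $\alpha$ a $G$-orbit. Thus the adjacency matrices of $[m]^{\fS}$ span $\cB^G + \R D$, where
\begin{equation}
\label{eq:D}
    D = A_{\tau_+} - A_{\tau_-} = \prod_{j=1}^k (B_{x_j} - B_{y_j}).
\end{equation}
The group $G$ permutes the factors in \eqref{eq:D} up to sign, so $D^2 \in \cB^G$. It now suffices to show that $A_\alpha D$ is a scalar multiple of $D$ for each $G$-orbit $\alpha$.

The symmetric matrix $J - I$ has eigenvalues $-1$ and $m-1$. Hence $\R^V = \bigoplus_{s \subseteq \Omega} W_s$, where $B_i$ acts on $W_s$ as $-1$ if $i \in s$ and as $m-1$ if $i \notin s$. If $s$ is not a transversal then it contains both or neither of the points of some pair, so one of the factors in \eqref{eq:D} vanishes on $W_s$, and so does $D$. Meanwhile $A_\alpha$ acts on each $W_s$ as the scalar
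\[
    \sum_{a \in \alpha} (-1)^{|a \cap s|} (m-1)^{|a \setminus s|}.
\]
As $\alpha$ is $G$-invariant, this scalar depends only on the $G$-orbit of $s$, so it has the same value $\lambda$ for all transversals $s$. Therefore $A_\alpha D = \lambda D$ on every $W_s$.
\end{proof}

\section{The sandwich on eight coordinates}
\label{sec:eight}

\subsection{Construction}

Let $\Omega = \Z/8\Z$, with pairs $\{0,4\}$, $\{1,5\}$, $\{2,6\}$, $\{3,7\}$, and consider the groups
\[
    G = \{x \mapsto rx + t : r \in \{1,5\},\ t \in \Omega\}, \qquad
    H = \{x \mapsto rx + t : r \in \{1,5\},\ t \text{ even}\},
\]
of orders $16$ and $8$. Modulo $4$ the elements of $G$ are translations, so they permute the pairs. The $G$-orbit of $\{0,1,2,3\}$ contains the eight translates of this set and also $5 \cdot \{0,1,2,3\} = \{0,2,5,7\}$, which is not a translate. Since its size divides $16$, the orbit consists of all $16$ transversals.

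Proposition~\ref{prop:split} therefore applies, and from now on $\fS$ is the resulting partition. It is the one called $\fS_5$ in \cite[Section~3.1]{E}.

\begin{lemma}
\label{lem:rank}
The partition $\fS$ has $28$ cells.
\end{lemma}

\begin{proof}
Let $g \in G$, say $g(x) = rx + t$, so that $g^2(x) = x \pm 2t$. For the eight elements with $t$ odd, $g^4(x) = x + 4$, so $g$ is an $8$-cycle. For the four with $t \in \{2,6\}$, $g^2(x) = x+4$, so $g$ has two cycles of length $4$. The other elements are $x$, $x+4$, $5x$, $5x+4$, with $8$, $4$, $6$, $6$ cycles respectively. A permutation with $c$ cycles fixes $2^c$ subsets, so by the orbit-counting lemma $G$ has
\[
    \tfrac1{16} (8 \cdot 2 + 4 \cdot 2^2 + 2^8 + 2^4 + 2^6 + 2^6) = 27
\]
orbits on $2^\Omega$. One of them has been split in two.
\end{proof}

\begin{lemma}
\label{lem:aut}
A permutation $\pi$ of $\Omega$ maps every cell of $\fS$ to itself if and only if $\pi \in H$.
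\end{lemma}

\begin{proof}
The sum in $\Z/8\Z$ of the points of a transversal is $6$ on $\tau_+$ and $2$ on $\tau_-$. An element $x \mapsto rx + t$ of $G$ adds $4t$ to this sum, so it preserves all cells exactly when $t$ is even. It remains to show that a permutation $\pi$ preserving all cells lies in $G$.

We use the orbits of $\{0,4\}$, $\{0,1,4\}$, and $\{0,1,2\}$, whose members are respectively
\[
    \{t, t+4\}, \qquad \{t, t+r, t+4\}, \qquad \{t, t+r, t+2\} \qquad (t \in \Omega,\ r \in \{1,5\}).
\]
By the first, $\pi$ permutes the residue classes modulo $4$. A member of the second is a residue class together with a point of the next class, so
\[
    \pi(x+1) \equiv \pi(x) + 1 \pmod 4 \qquad (x \in \Omega).
\]
A member of the third has just one ordering in which the residue modulo $4$ goes up by one at each step, namely $(t, t+r, t+2)$. Hence $(\pi(x), \pi(x+1), \pi(x+2))$ has this form, and
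\[
    \pi(x+2) = \pi(x) + 2 \qquad (x \in \Omega).
\]
Now put $t = \pi(0)$ and $r = \pi(1) - \pi(0) \in \{1,5\}$. The maps $\pi$ and $x \mapsto rx + t$ agree at $0$ and $1$, and both commute with adding $2$, so they are equal.
\end{proof}

\subsection{Proof of the theorem}

The \emph{Hamming graph} on $V = [m]^\Omega$ joins $u$ and $v$ when $|\delta(u,v)| = 1$. It is connected, and by \cite[Theorem~9.2.1]{BCN} its automorphism group is $\Sym(m) \wr \Sym(\Omega)$, the group of all maps $f$ of the form
\begin{equation}
\label{eq:f}
    f(u)_{\pi(i)} = \sigma_i(u_i) \quad (i \in \Omega), \qquad
    \text{where } \pi \in \Sym(\Omega) \text{ and } \sigma_i \in \Sym(m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m \geq 3$, $\X = [m]^{\fS}$, and $\Gamma = \Aut(\X)$. By Proposition~\ref{prop:split} and Lemma~\ref{lem:rank}, $\X$ is an association scheme of degree $m^8$ and rank $28$.

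\emph{Primitivity of $\X$.}
Every cell $\alpha \neq \{\emptyset\}$ of $\fS$ covers $\Omega$, because $G$ is transitive on $\Omega$ and each of $\tau_+$ and $\tau_-$ is closed under taking complements. Given $u, v$ with $\delta(u,v) = \{i\}$, choose $a \in \alpha$ containing $i$. Since $m \geq 3$, there is a vertex $w$ with $w_j \notin \{u_j, v_j\}$ for $j \in a$ and $w_j = u_j = v_j$ for $j \notin a$. Then $u, w, v$ is a path in $R_\alpha$. As the Hamming graph is connected, so is $R_\alpha$.

\emph{The group $\Gamma$.}
The singletons form a cell of $\fS$, so the Hamming graph is a relation of $\X$ and every element of $\Gamma$ has the form \eqref{eq:f}. Any map of that form satisfies $\delta(f(u), f(v)) = \pi(\delta(u,v))$, so by Lemma~\ref{lem:aut} it lies in $\Gamma$ if and only if $\pi \in H$. Thus
\[
    \Gamma = \Sym(m) \wr H, \qquad |\Gamma| = 8m!^8 \geq 2^{8(m-1)} \geq \exp(m).
\]
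Since $H$ preserves $\{0,2,4,6\}$, agreement in these four coordinates is a $\Gamma$-invariant equivalence relation on $V$. It has $m^4$ classes of size $m^4$, so $\Gamma$ is imprimitive.

\emph{Minimal degree.}
Let $f \in \Gamma$ be nontrivial, written as in \eqref{eq:f}. If $\pi(i) \neq i$ for some $i$, then the fixed points of $f$ satisfy $u_{\pi(i)} = \sigma_i(u_i)$, so $f$ moves at least $m^8 - m^7 \geq 2m^7$ points. If $\pi = 1$, then some $\sigma_i$ moves at least two symbols, and again $f$ moves at least $2m^7$ points. A transposition in one coordinate moves exactly $2m^7$ points. Hence $\mu(\Gamma) = 2m^7$.

\emph{Thickness.}
As $\Gamma$ contains $\Alt(m)$, we need only rule out a section $\Alt(m+1)$. For $m \geq 4$ this group is simple, so if it were a section of $\Gamma = \Sym(m)^8 \rtimes H$ it would be a section of $\Sym(m)$ or of $H$. Both are too small. For $m = 3$, the group $\Gamma$ has a normal Sylow $3$-subgroup, namely $\Alt(3)^8$. This property passes to sections, and $\Alt(4)$ does not have it. Hence $\theta(\Gamma) = m$.
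\end{proof}

\begin{remark}
Proposition~\ref{prop:split} applies equally if the multiplier $r$ ranges over $\{1,3,5,7\}$ or over $\{1,3\}$. (In the second case, use $3 \cdot \{0,1,2,3\} = \{0,1,3,6\}$ to see transitivity on $\tau$.) It therefore also accounts for the coherence of the sandwiches built from the partitions $\fS_1$ and $\fS_3$ of \cite{E}.
\end{remark}

\begin{thebibliography}{DGMN}

\bibitem[Bab]{babai}
L.~Babai, \emph{Group, graphs, algorithms: the graph isomorphism problem}, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018), Vol.~IV, World Scientific, 2018, 3319--3336.

\bibitem[BM]{BM}
R.~C. Bose and D.~M. Mesner, \emph{On linear associative algebras corresponding to association schemes of partially balanced designs}, Ann. Math. Statist. \textbf{30} (1959), 21--38.

\bibitem[BCN]{BCN}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier, \emph{Distance-regular graphs}, Springer-Verlag, Berlin, 1989.

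\bibitem[CFI]{CFI}
J.-Y. Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem[Cam]{cameron}
P.~J. Cameron, \emph{Finite permutation groups and finite simple groups}, Bull. London Math. Soc. \textbf{13} (1981), 1--22.

\bibitem[DGMN]{DGMN}
R.~Dbouk, J.~Germany, A.~E. Mouawad, and S.~Najem, \emph{Probing the symmetries of strongly regular graphs and a resolution of two conjectures of Babai} (2026), arXiv:2612.24914.

\bibitem[Del]{delsarte}
P.~Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem[E]{E}
S.~Eberhard, \emph{Hamming sandwiches} (2022), arXiv:2203.03687.

\bibitem[EM]{EM}
S.~Eberhard and M.~Muzychuk, \emph{Fusions of tensor powers of Johnson schemes}, Algebr. Comb. \textbf{6} (2023), 533--538.

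\bibitem[SW]{SW}
X.~Sun and J.~Wilmes, \emph{Structure and automorphisms of primitive coherent configurations} (2015), arXiv:1510.02195.

\end{thebibliography}

\end{document}
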